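\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\QH}{\mathbb{H}}
\newcommand{\ul}{\underline}
\newcommand{\ulZ}{\ul{\Z}}
\newcommand{\mpi}{\ul{\pi}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\tH}{\widetilde{\rH}}
\newcommand{\mH}{\ul{\rH}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\EP}{\widetilde{E\cP}}
\newcommand{\Si}[1]{\Sigma^{#1}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title[Inflation and slices of Eilenberg-Mac~Lane spectra]{Sharp inflation and the slices of generalized quaternionic Eilenberg-Mac~Lane spectra}
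\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every finite group $G$, normal subgroup $N$, and $n\geq0$, we find the exact level above which the slices of $\Si nH_G\ulZ$ are inflated from $G/N$, and we determine which slices are nontrivial. We compute all of the slices when $G$ is a generalized quaternion group or a dihedral $2$-group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The slice filtration of equivariant spectra for a finite group $G$ originates in work of Dugger \cite{Dug} and of Hill, Hopkins, and Ravenel \cite{HHR}. It commutes with suspension by the regular representation but not with ordinary suspension. As a result, the spectra $\Si nH_G\ulZ$ have intricate slice towers, even though $H_G\ulZ$ is a $0$-slice.

There are general descriptions of slice connectivity \cite{HY}, of the categories of slices \cite{W}, and of the $2$-slices \cite{GK2}, and the slices of $\Si{\pm1}H_G\ul M$ are known for all $G$ \cite{U}. The slices of $\Si nH_G\ulZ$, however, have been computed one family of groups at a time: for cyclic $p$-groups with $p$ odd in \cite{Y}, for dihedral groups of order $2p$ in \cite{Zou}, and for the Klein four-group $K_4$ in \cite{S}. See \cite{GY,GK1} for $K_4$ with mod $2$ coefficients.

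Our starting point is the work of Guillou and Slone \cite{GS} on $Q_8$. They compare two ways of passing from $G/N$ to $G$, the geometric inflation $\phi_N^*$ and the inflation $\Psi_N^*$ of $H\ulZ$-modules. Their main result \cite[Theorem~1.1]{GS} says that, above level $2n$, the slices of $\Si nH_{Q_8}\ulZ$ are obtained from those of $\Si nH_{K_4}\ulZ$ by either functor. Its general form \cite[Theorem~3.19]{GS} has three hypotheses: $N$ is comparable with every subgroup of $G$ (a \emph{bottleneck}), $N$ has prime order, and the bottom slice over $G/N$ is a representation suspension of an Eilenberg-Mac~Lane spectrum. The first of these already forces $G$ to be cyclic or generalized quaternion.

We remove all three hypotheses and find the optimal range. Write $r(H)$ for the minimal number of generators of a group $H$. For a nontrivial normal subgroup $N\unlhd G$, consider the family of subgroups of $G/N$ given by
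\[
\cB=\{HN/N \mid H\leq G,\ N\not\leq H\}.
\]

\begin{thm}\label{A}
Let $N$ be any nontrivial normal subgroup of a finite group $G$, and let $n\geq0$. Let $t$ be the maximum of $n$ and the numbers $|B|(n-2-r(B))$, where $B\in\cB$ is nontrivial of prime power order. Then
\[
P^{k|N|}(\Si nH_G\ulZ)\simeq\Psi_N^*P^k(\Si nH_{G/N}\ulZ)\qquad\text{for }k\geq t.
\]
Above level $t|N|$, the only slices of $\Si nH_G\ulZ$ that can be nontrivial are
\[
P^{k|N|}_{k|N|}(\Si nH_G\ulZ)\simeq\Psi_N^*P^k_k(\Si nH_{G/N}\ulZ)\simeq\phi_N^*P^k_k(\Si nH_{G/N}\ulZ),\qquad k>t.
\]
If $n>0$, each of the last two equivalences fails for $k=t$.
\end{thm}

For a bottleneck we have $\cB=\{e\}$ and $t=n$, which recovers \cite[Theorem~1.1]{GS}. Theorem~\ref{inflation} is a version for arbitrary $H\ulZ$-modules. The value of $t$ comes from locating the top slice of $\Si nH\ulZ$. In fact we locate all of the slices.

\begin{thm}\label{B}
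Let $G$ be any finite group and let $0\leq n<k$. The $k$-slice of $\Si nH_G\ulZ$ is nontrivial if and only if $k=m|H|$ for a nontrivial subgroup $H$ of prime power order and an integer $m\leq n-2-r(H)$, such that
\begin{enumerate}
\item $n-m$ is odd if $H$ is cyclic, and
\item $k>2n$ if $H$ is generalized quaternion.
\end{enumerate}
\end{thm}

For a generalized quaternion group, Theorem~\ref{A} leaves two things to compute: the slices over the dihedral quotient, and the slices in levels $n$ through $2n$. We compute both.

\begin{thm}\label{C}
Let $G$ be a generalized quaternion group or a dihedral $2$-group, and let $n\geq0$. Every slice of $\Si nH_G\ulZ$ has the form $\Si WH_G\ul M$ with $W\in RO(G)$. For $n\leq3$ the spectrum is itself an $n$-slice. For $n\geq4$, the pairs $(W,\ul M)$ are given in Theorems~\ref{bottom}, \ref{dihedral}, and~\ref{quaternion}.
\end{thm}

To our knowledge, these slices were previously known for all $n$ only for $K_4$ and $Q_8$. An answer of this form cannot hold for all finite groups: it fails for $C_2^3$ (Example~\ref{counter}). We do not consider the differentials in the slice spectral sequence.

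\subsection{Notation}
We use the regular slice filtration of \cite{U}, with covers $P_k$, truncations $P^k$, and slices $P^k_k$. The regular representation of $H$ is $\rho_H$, and $\Z_V$ is the orientation module of a representation $V$. We write
\[
\mH^n(S^V)=\mpi_V\Si nH\ulZ;
\]
the value of this Mackey functor at $H$ is $\tH^n(S^V/H;\Z)$. Generalized quaternion groups have order $2^a\geq8$, and $K_4$ counts as a dihedral group.

\subsection{Organization}
Section~\ref{sec:background} collects criteria for slices and some standard cohomology computations. Inflation is treated in Section~\ref{sec:inflation}, and Theorems~\ref{A} and~\ref{B} are proved in Section~\ref{sec:support}. Section~\ref{sec:mackey} contains the Bredon cohomology needed for Theorem~\ref{C}, which is proved in Section~\ref{sec:slices}.

\section{Background}\label{sec:background}

\subsection{Background on slices}
We use the following facts about a $G$-spectrum $X$.
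\begin{itemize}
\item[(S1)] $X\geq k$ if and only if $\pi_j\Phi^HX=0$ for all $H\leq G$ and $j<k/|H|$. If $X\geq k\geq0$, then also $\pi_jX^H=0$ in this range \cite[Theorem~2.5, Corollary~2.9]{HY}.
\item[(S2)] The slice tower commutes with restriction to subgroups. If $k=m|G|$, then $P^k_kX\simeq\Si{m\rho_G}H\mpi_{m\rho_G}X$ \cite{HHR,U}.
\end{itemize}
In particular, $\Si nH\ulZ\geq n$ for $n\geq0$. Let $\cP$ be the family of proper subgroups of $H$, and put
\[
\Gamma^HX=F(\EP,X)^H.
\]
Thus $\Gamma^eX$ is the underlying spectrum, and $\Gamma^H\Si WX\simeq\Si{\dim W^H}\Gamma^HX$. There is a fiber sequence
\begin{equation}\label{sep}
\Si{-m}\Gamma^HX\to F(S^{m\rho_H},X)^H\to F(E\cP_+\wedge S^{m\rho_H},X)^H.
\end{equation}
The next statement is the counterpart of (S1) that one expects from the description of the slice filtration by gluing in \cite{W}.

\begin{prop}\label{upper}
We have $X\leq k$ if and only if $\pi_j\Gamma^HX=0$ for all $H\leq G$ and $j>k/|H|$.
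\end{prop}

\begin{proof}
By induction we may suppose that $X\leq k$ on all proper subgroups. Take $H=G$ and $m|G|>k$ in \eqref{sep}. The cells of $E\cP$ have proper isotropy, so the last term has no homotopy in nonnegative degrees. Hence $\pi_{m+j}\Gamma^GX\cong[S^{m\rho_G+j},X]^G$ for $j\geq0$.
\end{proof}

\begin{prop}\label{detect}
Let $Y$ be a $k$-slice, and let $H$ be minimal among the subgroups on which $Y$ is nontrivial. Then $|H|$ divides $k$, and $\pi_*Y^H$ is nonzero and concentrated in degree $k/|H|$. Consequently, $P^k_kX$ is nontrivial if and only if $\pi^H_{m\rho_H}X\neq0$ for some $H$ and $m$ with $m|H|=k$.
\end{prop}

\begin{proof}
Minimality gives $\Gamma^HY\simeq Y^H\simeq\Phi^HY\not\simeq*$. Apply (S1) and Proposition~\ref{upper}, and then (S2).
\end{proof}

\subsection{Background on representation spheres}

\begin{prop}\label{duality}
If $n\leq\dim V$ and $\dim V^H\leq n-2$ for all $H\neq e$, then $\mH^n(S^V)$ is the group homology Mackey functor $\rH_{\dim V-n}(-;\Z_V)$.
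\end{prop}

\begin{proof}
Let $V^\circ\subset V$ be the free part. Its complement is a union of subspaces of dimension at most $n-2$. So $V^\circ$ is $(\dim V-n)$-connected, and $\tH^n(S^V/H)\cong\rH^n_c(V^\circ/H)$. Now apply Poincar\'e duality.
\end{proof}

Next let $C$ be a cyclic $p$-group. Let $V=a+\chi_1+\dots+\chi_\ell$, where the $\chi_i$ are complex characters with kernels of orders $w_1\geq\dots\geq w_\ell$. For the subgroup $C_d$ of order $d$, put $q_i=\max(1,d/w_i)$. The usual cell structure, which filters $S^V$ by partial sums, gives the reduced cochain complex
\begin{equation}\label{cyclic}
\Z\xrightarrow{1}\Z\xrightarrow{0}\Z\xrightarrow{q_1}\Z\xrightarrow{0}\cdots\xrightarrow{q_{\ell-1}}\Z\xrightarrow{0}\Z
\end{equation}
of $S^V/C_d$, in degrees $a$ through $a+2\ell$. The generator in degree $a+2i+1$ is a suspension of $1\in\rH^0(S(\chi_{i+1})/C_d)$. It follows that $\mH^j(S^V)$ is a quotient of $\ulZ$ if $j-a$ is odd. If $j-a$ is even, it vanishes except in the top degree, and its restrictions are injective.

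If $p=2$, the $\chi_i$ are nontrivial, and we add one sign representation to $V$, then the differentials for $S^V/C$ become $1,0,2,0,\dots,0,2$. Applying the two cases to $m\rho_C$, for $C\neq e$ and $0\leq n<m|C|$, gives
\begin{equation}\label{cyclicsupport}
\tH^n(S^{m\rho_C}/C)\neq0\iff n-m\text{ is odd and at least }3.
\end{equation}
For the sign representation $\sigma$ of $C_2$, they give
\begin{equation}\label{sign}
\tH^j(S^{l\sigma}/C_2)\cong
\begin{cases}
\F_2& j\text{ odd},\ 3\leq j\leq l\\
\Z& j=l\text{ even}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

Finally, let $H$ be generalized quaternion with center $Z$, and write $V=V^Z\oplus U$. The action on $S(U)$ is free and preserves orientation. Suppose that $n<\dim V$, and put $j=n-1-\dim V^Z$. The pair $(S^V,S^{V^Z})$ and the Thom isomorphism give an exact sequence
\begin{multline}\label{qseq}
\tH^{n-1}(S^{V^Z}\!/H)\to\rH^j(H;\Z_V)\to\tH^n(S^V/H)\\
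\to\tH^n(S^{V^Z}\!/H)\to\rH^{j+1}(S(U)/H;\Z_V).
\end{multline}
Group cohomology appears because $j<\dim S(U)$. The same holds for subgroups of $H$, and we obtain an exact sequence of Mackey functors.

Recall from \cite[IV.4, VI.9]{Br} that the cohomology of $H$ is $4$-periodic, that $\rH^{\mathrm{odd}}(H;\Z)=0$, and that a $p$-group not containing $C_p\times C_p$ is cyclic or generalized quaternion.

\section{Inflation of \texorpdfstring{$H\ulZ$}{HZ}-modules}\label{sec:inflation}

Fix $e\neq N\unlhd G$ with quotient map $q$, and write $\bar H=HN/N$. For an $H_{G/N}\ulZ$-module $X$, the module inflation of \cite[Section~3.2]{Z} and \cite[Section~3.4]{GS} is
\[
\Psi_N^*X=H_G\ulZ\wedge_{q^*H_{G/N}\ulZ}q^*X.
\]
It is left adjoint to $N$-fixed points. The geometric inflation $\phi_N^*$ identifies $G/N$-spectra with the $G$-spectra that are trivial on all subgroups not containing $N$; its inverse is $(-)^N$ \cite[II.9]{LMS}. By (S1), $X\geq k$ implies $\phi_N^*X\geq k|N|$. Since smashing with $H\ulZ$ preserves slice connectivity, the slice tower of an $H\ulZ$-module is a tower of $H\ulZ$-modules.

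\begin{prop}\label{orbits}
For a pointed $G$-CW complex $Y$, there is a natural equivalence
\[
F(Y/N,X)^{G/N}\simeq F(Y,\Psi_N^*X)^G.
\]
In particular $(\Psi_N^*X)^H\simeq X^{\bar H}$, and the unit $X\to(\Psi_N^*X)^N$ is an equivalence.
\end{prop}

\begin{proof}
The unit and the projection $Y\to Y/N$ define a map from left to right. It suffices to treat $Y=G/H_+$. Both sides then preserve colimits in $X$, so we may take $X=T_+\wedge H_{G/N}\ulZ$ for a finite $G/N$-set $T$. Then $\Psi_N^*X=T_+\wedge H_G\ulZ$, both sides are concentrated in degree zero, and the map is the identity $\Z[T]^{\bar H}=\Z[T]^H$.
\end{proof}

\begin{prop}\label{psi}
Let $X$ be an $H_{G/N}\ulZ$-module and let $k\geq0$.
\begin{enumerate}
\item If $X\leq k$, then $\Psi_N^*X\leq k|N|$.
\item $\Psi_N^*X\simeq\phi_N^*X$ if and only if $X$ is trivial on every member of $\cB$.
\item If $k>0$ and $X$ is a $k$-slice that is nontrivial on some member of $\cB$, then $\Psi_N^*X$ is not a $k|N|$-slice.
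\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose that $m|H|>k|N|$, and write $m\rho_H=m\rho_{\bar H}\oplus U$. Then
\[
(G_+\wedge_HS^{m\rho_H})/N\cong(G/N)_+\wedge_{\bar H}\bigl(S^{m\rho_{\bar H}}\wedge S^U/(H\cap N)\bigr).
\]
The suspension spectrum of this space is $\geq m|\bar H|$, and $m|\bar H|>k$. Now apply Proposition~\ref{orbits}.

(2) By Proposition~\ref{orbits}, $X$ is trivial on $\cB$ exactly when $\Psi_N^*X$ is trivial on all subgroups not containing $N$. In that case $\Psi_N^*X\simeq\phi_N^*((\Psi_N^*X)^N)\simeq\phi_N^*X$.

(3) The family $\cB$ is closed under subgroups. So Proposition~\ref{detect} provides $H\not\geq N$ such that $(\Psi_N^*X)^H\simeq X^{\bar H}$ has nonzero homotopy in degree $k/|\bar H|$. As $k/|\bar H|<k|N|/|H|$, the claim follows from (S1).
\end{proof}

As in \cite{GS}, we now apply $\Psi_N^*$ to the slice tower.

\begin{thm}\label{inflation}
Let $t\geq0$, and let $X$ be an $H_{G/N}\ulZ$-module whose restriction to each member of $\cB$ is $\leq t$. Then
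\[
P^j\Psi_N^*X\simeq\Psi_N^*P^kX\qquad\text{for }k\geq t\text{ and }k|N|\leq j<(k+1)|N|.
\]
For $k>t$, we have $P^{k|N|}_{k|N|}\Psi_N^*X\simeq\Psi_N^*P^k_kX\simeq\phi_N^*P^k_kX$.
\end{thm}

\begin{proof}
For $k\geq t$, the cover $P_{k+1}X$ is trivial on $\cB$. Proposition~\ref{psi} gives a fiber sequence
\[
\phi_N^*P_{k+1}X\to\Psi_N^*X\to\Psi_N^*P^kX
\]
whose first term is $\geq(k+1)|N|$ and whose last term is $\leq k|N|$. This proves the first claim. The second follows by taking fibers and using Proposition~\ref{psi}(2) again.
\end{proof}

\section{The nontrivial slices of \texorpdfstring{$\Si nH\ulZ$}{suspensions of HZ}}\label{sec:support}

\subsection{The top slice}
We first compute $\Gamma^GH\ulZ$. The companion computations of geometric fixed points, including the reduction to the Frattini quotient, are in \cite{HK,K}.

\begin{prop}\label{gamma}
Let $G\neq e$. If $G$ is not of prime power order, then $\Gamma^GH\ulZ\simeq*$. If $G$ is a $p$-group and $r=r(G)$, then $\pi_*\Gamma^GH\ulZ$ is killed by $p$ and
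\[
\sum_j\dim_{\F_p}(\pi_{-j}\Gamma^GH\ulZ)\,z^j=\frac{z^{r+2}}{1-z^2}\prod_{i=1}^{r-1}\frac{p^i-1+z}{1-z}.
\]
Thus the first nonzero group has $j=r+2$, and if $r\geq2$ all later groups are nonzero.
\end{prop}

\begin{proof}
The $H\ulZ$-module $F(\EP,H\ulZ)$ is trivial on proper subgroups. So the groups $\pi_{-j}\Gamma^GH\ulZ=\tH^j(\EP/G)$ are killed by $[G:H]=\tr_H^G\res^G_H$ for all $H<G$. It remains to prove the formula.

A subgroup of a $p$-group is proper exactly when its image in the Frattini quotient is proper. We may therefore take $G=C_p^r$. Write $Y_r=\EP/G$, with $Y_0=S^0$. Choose $Z\leq G$ of order $p$. A proper subgroup of $G$ either has proper image in $G/Z$ or is one of the $p^{r-1}$ complements $L$ of $Z$. Comparing fixed points gives
\[
\EP_G\simeq\EP_{G/Z}\wedge S\Bigl(\coprod_LE(G/L)\Bigr),
\]
where $S$ is unreduced suspension. The group $Z$ acts trivially on the first factor, and $G$ acts trivially on $E(G/L)/Z=BC_p$. Therefore
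\[
Y_r\simeq Y_{r-1}\wedge S\Bigl(\coprod_{p^{r-1}}BC_p\Bigr).
\]
The reduced mod $p$ Poincar\'e series of $Y_r$ is thus $\prod_{i=0}^{r-1}z(p^i-1+z)/(1-z)$. As the integral cohomology is killed by $p$, its series is obtained by multiplying by $z/(1+z)$.
\end{proof}

Combining this with Proposition~\ref{upper} gives the following.

\begin{cor}\label{top}
We have $\Si nH_G\ulZ\leq k$ if and only if $k\geq n$ and $k\geq|H|(n-2-r(H))$ for every nontrivial $H\leq G$ of prime power order.
\end{cor}

In particular, $\Si nH_G\ulZ$ is an $n$-slice for $0\leq n\leq3$.

\begin{proof}[Proof of Theorem~\ref{A}]
Let $X=\Si nH_{G/N}\ulZ$, so that $\Psi_N^*X=\Si nH_G\ulZ$. By Corollary~\ref{top}, $t$ is the least integer such that $X\leq t$ on every member of $\cB$. So Theorem~\ref{inflation} applies. Moreover, $P^t_tX$ is nontrivial on some member of $\cB$, and the last assertion follows from parts (2) and (3) of Proposition~\ref{psi}.
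\end{proof}

\begin{eg}
If $N$ is the center of a dihedral $2$-group of order at least $8$, the nontrivial members of $\cB$ have order two, and $t=\max(n,2n-6)$.
\end{eg}

\subsection{The remaining slices}

\begin{proof}[Proof of Theorem~\ref{B}]
For a subgroup $H$ of order dividing $k$, write $m=k/|H|$ and $M(H)=\tH^n(S^{m\rho_H}/H)$. Note that $M(e)=0$. By Proposition~\ref{detect} and transfer from Sylow subgroups, the $k$-slice is nontrivial exactly when $M(H)\neq0$ for a nontrivial subgroup $H$ of prime power order dividing $k$. We consider only such subgroups. Put
\[
\kappa(H)=k/|H|+r(H)+2,
\]
and call $H$ \emph{active} if $\kappa(H)\leq n$. If $L$ is maximal in $H$, then $r(H)\leq r(L)+1$, and so $\kappa(H)\leq\kappa(L)$. We make four observations.

(a) \emph{If $H$ is not active, then $M(H)=0$.} Indeed, no subgroup of $H$ is active, so $\Si nH\ulZ<k$ on $H$ by Corollary~\ref{top}.

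(b) \emph{If $H$ is active and noncyclic, and $\kappa(L)\geq n$ for all maximal $L<H$, then $M(H)\neq0$.} Indeed, $\Si{n-1}H\ulZ<k$ on all proper subgroups of $H$. For $X=\Si nH\ulZ$, the last term of \eqref{sep} therefore has trivial $\pi_1$. So $M(H)$ contains $\pi_{m-n}\Gamma^HH\ulZ$, which is nonzero by Proposition~\ref{gamma}.

(c) \emph{If $H\cong C_p\times C_p$ is active, then $M(H)\neq0$.} For $n\leq pm+3$, use (b). Otherwise, since $\rho_H$ is orientable, Proposition~\ref{duality} gives $M(H)\cong\rH_{k-n}(H;\Z)\neq0$.

(d) Let $H$ be generalized quaternion. We use \eqref{qseq} with $V=m\rho_H$. Both $V$ and $V^Z=m\rho_{H/Z}$ are orientable, and $j=n-1-k/2$.
\begin{itemize}
\item If $k>2n$, then $M(H)\cong\tH^n(S^{m\rho_{H/Z}}/H)$. When $H\cong Q_8$ is active, this is nonzero by (c), applied to $H/Z$ and $k/2$.
\item If $k\leq2n$ and $n$ is even, then $M(H)=0$. Indeed, $j$ is odd, so $\rH^j(H;\Z)=0$. The fourth term of \eqref{qseq} vanishes if $k<2n$. If $k=2n$, it is $\rH_0(H/Z;\Z)$ by Proposition~\ref{duality}, and the last map is multiplication by $|H/Z|$ on $\Z$.
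\item If $k\leq2n$ and $n$ is odd, then $n\geq k/2+1\geq k/4+3$ and $k/4$ is even. So a subgroup $C_4\leq H$ satisfies the conditions of the theorem, and $M(C_4)\neq0$ by \eqref{cyclicsupport}.
\end{itemize}

Necessity follows from (a), (d), and \eqref{cyclicsupport}. Conversely, let $H$ be as in the theorem. If $H$ is cyclic, use \eqref{cyclicsupport}. Otherwise let $L$ be minimal among the noncyclic active subgroups of $H$. By (b), we may assume that $L$ has a maximal subgroup $L_1$ with $\kappa(L_1)<n$. By minimality, $L_1$ is cyclic. Every maximal subgroup $L_2$ of $L$ then has $r(L_2)\leq2$. So $\kappa(L_2)\leq n$, and $L_2$ is cyclic too. Hence $L$ is $C_p\times C_p$ or $Q_8$.

By (c) and (d), the only case left is that $L\cong Q_8$, $k\leq2n$, and $n$ is even. Here condition (2) shows that $H$ is not generalized quaternion, so $H$ contains a copy of $K_4$. Since $L$ is active, $n\geq6$. As $8$ divides $k$, we get
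\[
\kappa(K_4)=k/4+4\leq\max(6,k/2)\leq n,
\]
and (c) applies.
\end{proof}

\begin{eg}
The nontrivial slices of $\Si8H_{Q_8}\ulZ$ are in levels $8$, $10$, $12$, $20$, $24$, and $32$, in agreement with \cite[Section~6.3]{GS}. Those of $\Si6H_{Q_{16}}\ulZ$ are in levels $6$, $8$, $12$, $16$, $24$, and $32$.
\end{eg}

\section{Dihedral Mackey functors and Bredon cohomology}\label{sec:mackey}

From now on, $G$ is a dihedral $2$-group or a generalized quaternion group, with a chosen cyclic subgroup $C$ of index two. The letter $d$ denotes a power of two, and $C_d\leq C$ has order $d$. A subgroup $H\not\leq C$ has \emph{type $d$} if $H\cap C=C_d$; its order is then $2d$.

We regard a dihedral group as a subgroup of $O(2)$ containing complex conjugation $s$, with $C$ as its rotation subgroup. For every $d$, we then also write $C_d$ for the rotation group of order $d$, and we put $D_d=\langle C_d,s\rangle$. Every subgroup of type $d$ is conjugate in $O(2)$ to $D_d$.

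\subsection{Representations}
Let $\sigma$ be the sign representation with kernel $C$. For $w$ a power of two, let $\lambda_w$ be the representation of $O(2)$ on $\mathbb C$ in which a rotation $z$ acts by $z^w$ and $s$ acts by conjugation. Put $\lambda_\infty=1+\sigma$. If $G$ is quaternion with center $Z$, we let $\lambda_w$, for $w\geq2$, be the pullback of $\lambda_{w/2}$ from $G/Z$, and we interpret $2\lambda_1$ as the standard representation $\QH$.

Let $f$ be a nonincreasing function from powers of two to nonnegative integers, with all values congruent modulo $2$ to $\epsilon\in\{0,1\}$. In the quaternion case, assume also that $f(1)\equiv f(2)\pmod4$. Define
\[
W_f=\epsilon\sigma+\lambda_{w_1}+\dots+\lambda_{w_\ell},\qquad w_1\geq\dots\geq w_\ell,
\]
by requiring that exactly $\lfloor f(d)/2\rfloor$ of the $w_i$ are at least $d$. Then
\[
\dim W_f^{C_d}=f(d),\qquad\dim W_f^H=\lfloor f(d)/2\rfloor\quad\text{for $H$ of type $d$}.
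\]

\begin{defn}\label{reps}
Let $k\geq n\geq4$.
\begin{enumerate}
\item Let $W_{n,k}=W_f$, where $f(d)\in[k/d,\,k/d+2)$ and $f(d)\not\equiv n\pmod2$. If $G$ is quaternion, we first replace $f(1)$ by the least integer $\geq k$ congruent to $f(2)$ modulo $4$.
\item Let $W_n=W_f$, where $f(d)\in(n/d-1,\,n/d+1]$ and $f(d)\equiv n\pmod2$. If $G$ is quaternion, this is defined exactly when $n\equiv-1,0,1,2\pmod8$.
\end{enumerate}
\end{defn}

For $G$ dihedral and $k$ even, $W_{n,k}$ has $\ell=k/2$, and
\begin{equation}\label{weights}
w_i=\sup\{2^a\mid 2^a(2i-2+\epsilon)<k\}.
\end{equation}
In particular $w_\ell=1$.

\subsection{Mackey functors}
The dihedral Mackey functors below are defined on all finite $2$-subgroups of $O(2)$, compatibly with conjugation in $O(2)$, and are then restricted to $G$. It suffices to describe them at the groups $C_d$ and $D_d$. Rotations act trivially on the value at $C_d$. We write $\tau$ for the action of a generator of $C_{2d}$ on the value at $D_d$.

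We use generators $z_d$ at $C_d$ and $x_d,y_d$ at $D_d$. The restrictions and transfers between indices $2d$ and $d$ are
\begin{align*}
\res z_{2d}&=z_d,&\res y_{2d}&=y_d,&\res x_{2d}&=0,\\
\tr z_d&=2z_{2d},&\tr y_d&=2y_{2d},&\tr x_d&=x_{2d}+y_{2d}.
\end{align*}
The remaining structure is
\begin{gather*}
\tr_{C_d}^{D_d}z_d=y_d,\qquad\res^{D_d}_{C_d}y_d=(1+s)z_d,\qquad\res^{D_d}_{C_d}x_d=0,\\
\tau y_d=y_d,\qquad\tau x_d=x_d+y_d.
\end{gather*}
These rules apply to the generators that are present. An absent generator on a right-hand side is read as zero.

\begin{defn}
Let $u,w,w'$ be powers of two, where we allow $w'=1/2$.
\begin{itemize}
\item $\ul E(w)$ has generators $z_d$ and $y_d$ of order $d/w$ for $d>w$, with $sz_d=z_d$.
\item $\ul R(w,w')$ has generators $z_d$ of order $d/w$ and $y_d$ of order $2$ for $d>w$, and $x_d$ of order $2$ for $d>w'$, with $sz_d=-z_d$.
\item $\ul J(w,w')\subset\ul R(w,w')$ is spanned by the $x_d$ and $y_d$.
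\item $\ul S(u)$ has value $\F_2$ at the subgroups of type $u$ and is zero elsewhere.
\end{itemize}
\end{defn}

\subsection{The cohomology of \texorpdfstring{$S^{W_{n,k}}$}{the representation spheres}}
Let $G$ be dihedral, and let $k\geq n\geq4$ with $k$ even. With $w_i$ as in \eqref{weights}, put
\[
b=\lfloor(n-1)/2\rfloor,\qquad I=\{i\mid b<i\leq\min(n-4,\ell-1),\ i\equiv n\ (\mathrm{mod}\ 2)\}.
\]
Let $w_i'=w_{i+1}$ for $i<\ell-1$, and let $w'_{\ell-1}=1/2$. If $n\geq6$ and $b\leq i<\ell$, then \eqref{weights} shows that $w_i'$ is $w_i$ or $w_i/2$.

\begin{prop}\label{cohomology}
There is an isomorphism
\[
\mH^n(S^{W_{n,k}})\cong\ul L\oplus\bigoplus_{i\in I}\ul J(w_i,w_i'),\qquad
\ul L=\begin{cases}\ul E(w_b)&n\equiv0,1\pmod4\\ \ul R(w_b,w_b')&n\equiv2,3\pmod4.\end{cases}
\]
\end{prop}

\begin{proof}
Write $W=W_{n,k}$, and filter $S^W$ by the spheres of $W(i)=\epsilon\sigma+\lambda_{w_1}+\dots+\lambda_{w_i}$. For finite $w$ we have $S(\lambda_w)=O(2)/D_w$, and $\lambda_{v}$ restricts to $1+\sigma$ on $D_w$ for $v\geq w$. So the filtration quotients are
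\[
Y_i=S^{W(i+1)}/S^{W(i)}\cong S^{1+i+(i+\epsilon)\sigma}\wedge S(\lambda_{w_{i+1}})_+,\qquad0\leq i<\ell.
\]
We first show that the induced filtration of $\mH^n(S^W)$ splits, and then identify its layers.

\emph{Step 1: the splitting.} Fix $d$ and regard $S^W/C_d$ as a space with an action of $\langle s\rangle$. Put $\rho=1+\sigma$. The circle $S(\lambda_w)/C_d$ is $S^\sigma$. So $Y_i/C_d$ is stably a wedge of two spheres
\[
\eta_i=S^{1+i\rho+\epsilon\sigma},\qquad\xi_i=S^{(i+1)\rho+\epsilon\sigma}.
\]
Let $\xi_{-1}=S^{W(0)}$. Grouping $\xi_{i-1}$ with $\eta_i$ filters the $H_{\langle s\rangle}\ulZ$-module $H\ulZ\wedge S^W/C_d$ with quotients
\[
M_i=\operatorname{cofib}\bigl(H\ulZ\wedge\xi_{i-1}\xrightarrow{q_i}H\ulZ\wedge\xi_{i-1}\bigr)\quad(0\leq i<\ell),\qquad M_\ell=H\ulZ\wedge\xi_{\ell-1}.
\]
The attaching maps are detected on underlying spectra. By \eqref{cyclic}, $q_0=1$ and $q_i=\max(1,d/w_i)$ for $0<i<\ell$. Put $q_\ell=0$.

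For $h\geq1$ and $a\leq2$, formula \eqref{sign} gives $\tH^a(S^{h\rho}/\langle s\rangle)=0$. Hence $[M_j,\Sigma M_i]=0$ for $j>i$, and we may choose a splitting
\[
H\ulZ\wedge S^W/C_d\simeq\bigvee_iM_i
\]
of this filtration. Let $M_j'$ denote the summands for a second value of $d$, possibly the same one. The same vanishing gives $[M_i,M_j']=0$ for $j<i$. Since $\Si{h\rho}H\ulZ$ is $h$-connective, we also have $[M_i,M'_j]=0$ for $j>i+1$, and every map $M_i\to M'_{i+1}$ factors as
\begin{equation}\label{offdiag}
M_i\to H\ulZ\wedge\eta_i\to H\ulZ\wedge\xi_i\to M'_{i+1}.
\end{equation}

Now take $\langle s\rangle$-equivariant or underlying cohomology. As $n+\epsilon$ is odd, \eqref{sign} shows that $\tH^n(\eta_i)$ and $\tH^n(\xi_{i-1})$ are never both nonzero. So the cohomology in degree $n$ is the direct sum of the blocks
\[
B_i=\tH^n(\eta_i)/q_i\ \oplus\ \ker\bigl(q_{i+1}\colon\tH^n(\xi_i)\to\tH^n(\xi_i)\bigr).
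\]
The projection $S^W/C_d\to S^W/C_{2d}$, its transfer, and $\tau$ all give $s$-equivariant maps of cellular chains, and hence maps of $H_{\langle s\rangle}\ulZ$-modules. By \eqref{offdiag} they preserve the blocks. So do restriction and transfer between $C_d$ and $D_d$. Thus the blocks are Mackey functor summands. Moreover, $\bigoplus_{j\geq i}B_j$ is the kernel of restriction to $S^{W(i)}$. It follows that $B_i$ is, as a Mackey functor, the indicated subquotient of $\mH^n(Y_i)$.

\emph{Step 2: the blocks.} Put $j=n-1-i$ and $l=i+\epsilon$, so that $l-j=2(i-b)$ and
\[
\mH^n(Y_i)=\mH^j(S^{l\sigma}\wedge S(\lambda_{w_{i+1}})_+).
\]
By \eqref{sign}, this vanishes unless $i=b$ or $i\in I$. Its value at $C_d$ is nonzero only for $i=b$. The generators $y_d$ and $z_d$ carried by $\eta_i$ are pulled back from $S^{l\sigma}$, on which rotations act trivially. They therefore satisfy the stated rules, with $sz_d=(-1)^lz_d$. If $i=b$ and $j=\lfloor n/2\rfloor$ is even, there are no other classes, and $B_b=\ul E(w_b)$.

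In the other cases, $j$ is odd and $3\leq j\leq l$. The value at $D_d$ is then unchanged when $S^{l\sigma}$ is replaced by $S^{\infty\sigma}$. After this replacement, only the $s$-fixed points $\{\pm1\}$ of the circle $S(\lambda_{w_{i+1}})/C_d$ contribute. So the value is the group of functions $\{\pm1\}\to\F_2$. Here $y_d$ is the constant function $1$, and we let $x_d$ be the characteristic function of $-1$.

The block vanishes for $d<w_{i+1}$. For $d\geq w_{i+1}$, the projection between the circles for $d$ and $2d$ is the squaring map, and $\tau$ is the antipodal map. This gives $\res x_{2d}=0$ and $\tau x_d=x_d+y_d$. By the double coset formula, $\tr x_d$ restricts to $(1+\tau)x_d=y_d$ on $D_d$, and to zero on the other subgroup of type $d$ in $D_{2d}$. The latter says that $\res\tau\tr x_d=0$. Hence $\tr x_d=x_{2d}+y_{2d}$.

Finally, $y_d$ survives in $B_i$ exactly when $q_i$ is even, that is, when $d>w_i$. Likewise $x_d$ survives exactly when $q_{i+1}$ is even, that is, when $d>w_i'$.
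\end{proof}

\section{Dihedral and quaternionic slices}\label{sec:slices}

\subsection{Slices as subquotients}
The following construction combines two operations that appear in \cite{U} and in the description of $C_p$-slices in \cite{HY}: making transfers surjective and making restrictions injective.

\begin{defn}\label{T}
Fix a representation $W$ and write $\nu(H)=\dim W^H$. For a Mackey functor $\ul M$, define $T_j\ul M\subset\ul M$ recursively by
\[
T_j\ul M(H)=\begin{cases}
\sum_{L<H}\tr_L^HT_j\ul M(L)&|H|\nu(H)<j\\
\{x\in\ul M(H)\mid\res^H_Lx\in T_j\ul M(L)\text{ for all }L<H\}&|H|\nu(H)\geq j.
\end{cases}
\]
Induction and the double coset formula show that these are sub-Mackey functors and that $T_{j+1}\ul M\subset T_j\ul M$. Put $\gr_k\ul M=T_k\ul M/T_{k+1}\ul M$.
\end{defn}

\begin{prop}\label{recognize}
Let $n\geq4$. Suppose that $k>n$ and $W=W_{n,k}$, or that $k=n$ and $W=W_n$ is defined. Then
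\[
P^k_k(\Si nH_G\ulZ)\simeq\Si WH\gr_k\mH^n(S^W).
\]
\end{prop}

\begin{proof}
Write $X=\Si nH\ulZ$ and $\mpi=\mH^n(S^W)$. The Postnikov filtration of $\Si{-W}X$ gives a filtration of $X$ with five layers:
\begin{gather*}
\Si W\tau_{\geq1}\Si{-W}X,\qquad\Si WHT_{k+1}\mpi,\qquad\Si WH\gr_k\mpi,\\
\Si WH(\mpi/T_k\mpi),\qquad\Si W\tau_{\leq-1}\Si{-W}X.
\end{gather*}
It suffices to show that the first two are $>k$, the third is a $k$-slice, and the last two are $<k$. We check the criteria of (S1) and Proposition~\ref{upper} one subgroup at a time.

For any $\ul M$, the spectrum $\Phi^H\Si WH\ul M$ is $\nu(H)$-connective, and its homotopy group in degree $\nu(H)$ is $\ul M(H)$ modulo proper transfers. The spectrum $\Gamma^H\Si WH\ul M$ is $\nu(H)$-truncated, and its homotopy group in degree $\nu(H)$ is the common kernel of the proper restrictions. By construction, $T_j\mpi(H)$ is generated by proper transfers if $|H|\nu(H)<j$. Otherwise the proper restrictions on $(\mpi/T_j\mpi)(H)$ are jointly injective. This proves the required lower bounds whenever $\nu(H)>k/|H|-1$, and the upper bounds whenever $\nu(H)<k/|H|+1$.

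By Definition~\ref{reps}, the first inequality always holds, and the second holds for $H\not\leq C$. It remains to check the upper bounds at $H=C_d$ when $\nu(H)\geq k/d+1$.

Suppose that $k=n$, so that $\nu(H)=n/d+1$. The last layer is trivial, since $\dim W=n$. Proposition~\ref{duality} gives $\mpi=\rH_0(-;\Z_W)$. This is generated by its value at $e$, so $T_n\mpi=\mpi$ and the fourth layer is trivial. Finally, $\Gamma^H$ of the middle layer is $(\nu(H)-1)$-truncated, as required.

Suppose that $k>n$. For $H=e$, only the last layer is nontrivial, and it lies in degree $n<k$. For $H\neq e$, we have $\nu(H)-2<k/d$. So it is enough to show that $\Gamma^H$ of each of the last three layers is $(\nu(H)-2)$-truncated. We restrict to $C$ and use \eqref{cyclic}. For the last layer, the claim holds because $\mH^{n+1}(S^W)$ has injective restrictions. The fourth layer is trivial on $C$, because $|L|\nu(L)\geq k$ for all $L\leq C$. Hence $\ul M=\gr_k\mpi$ is, on $C$, a quotient of $\ulZ$. The injective restriction $\ul M(C_d)\to\ul M(C_{d/2})$ is therefore bijective. So
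\[
\Gamma^HH\ul M\simeq\operatorname{fib}\bigl(H\ul M(C_d)\to H\ul M(C_{d/2})^{h(C_d/C_{d/2})}\bigr)
\]
is $(-2)$-truncated.
\end{proof}

\subsection{The \texorpdfstring{$n$}{n}-slice}

\begin{thm}\label{bottom}
Let $n\geq4$.
\begin{enumerate}
\item Suppose that $G$ is dihedral, or that $G$ is quaternion and $n\equiv-1,0,1,2\pmod8$. Then $P^n_n(\Si nH_G\ulZ)\simeq\Si{W_n}H\ul M$. Here $\ul M=\rH_0(-;\Z_{W_n})$, except that for $n\equiv2\pmod4$ the values at subgroups of type $d\geq2$ are replaced by zero.
\item Suppose that $G$ is quaternion and $n\equiv3,4,5,6\pmod8$. Let $h(d)$ be the integer in $(n/d+1,\,n/d+3]$ congruent to $n$ modulo $2$. Then $P^n_n(\Si nH_G\ulZ)\simeq\Si VH\ulZ$, where
\begin{multline*}
V=n+\frac{n-h(2)}4(\QH-4)+\frac{h(2)-h(4)}2(2\sigma-2)\\
+\sum_{2\leq d<|C|}\frac{h(d)-h(2d)}2(\lambda_d-1-\sigma).
\end{multline*}
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Proposition~\ref{recognize} and its proof, $\ul M=\mpi/T_{n+1}\mpi$ with $\mpi=\rH_0(-;\Z_{W_n})$. The subfunctor $T_{n+1}\mpi$ vanishes at $e$, and hence wherever restriction to $e$ is injective. This covers all $C_d$. It covers all subgroups if $n\equiv0\pmod4$, since $W_n$ is then orientable. If $n$ is odd, then $|H|\nu(H)\leq n$ for $H\not\leq C$, so again $T_{n+1}\mpi=0$.

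If $n\equiv2\pmod4$, the orientation character is $\sigma$. At each $H\not\leq C$, the group $\mpi(H)$ is $\Z/2$, all proper restrictions vanish, and all transfers into it are surjective. We have $|H|\nu(H)=n$ in type $1$ and $|H|\nu(H)=n+2$ in type $2$. So $T_{n+1}\mpi$ consists of the values in types $d\geq2$.

(2) The coefficients in $V$ are nonnegative integers. There are $H\ulZ$-module maps
\[
\Si4H\ulZ\to\Si\QH H\ulZ,\qquad\Si2H\ulZ\to\Si{2\sigma}H\ulZ,\qquad\Si{1+\sigma}H\ulZ\to\Si{\lambda_d}H\ulZ
\]
that are underlying equivalences. The first two are orientation classes. For the third, divide the reflection representation $\lambda_d$ into rays and chambers. The sum $c$ of the $C/C_d$-translates of an oriented chamber has $G$-invariant boundary, namely the difference of the sums of the two orbits of rays. So $c$ and $\partial c$ define a chain map from $\widetilde C_*(S^{1+\sigma})=(\Z[G/C]\to\Z)$ to $\widetilde C_*(S^{\lambda_d})$, and this map preserves fundamental classes.

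Multiplying these maps gives an underlying equivalence $\Si nH\ulZ\to\Si VH\ulZ$. If $H\neq e$ is cyclic, then $\dim V^H=h(|H|)$. If $H$ has type $d$, then
\[
\dim V^H=h(d)/2+h(4)-h(2)/2,
\]
and $h(4)-h(2)/2$ equals $\frac32,2,\frac12,1$ for $n\equiv3,4,5,6$, respectively. Thus $\dim V^H-n/|H|$ lies in $(1,3]$ for cyclic $H\neq e$, and in $(1,\frac72]$ for noncyclic $H$. Propositions~\ref{upper} and~\ref{gamma} show that $\Si VH\ulZ\leq n$, and (S1) shows that the fiber of the map is $>n$.
\end{proof}

\subsection{The higher dihedral slices}
By Theorem~\ref{B}, the slices in odd levels $k>n$ are trivial. So let $k$ be even, keep the notation of Proposition~\ref{cohomology}, and let $u$ be the largest power of two dividing $k/2$. We write $\ul M/q$ for the cokernel of multiplication by $q$.

\begin{defn}\label{Mnk}
For $k\geq n\geq4$ with $k$ even, put
\[
\ul M_{n,k}=\ul L'\oplus\bigoplus_{i\in I,\ w_i'<u}\ul J_i,\qquad
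\ul J_i=\begin{cases}\ul S(u)&n\text{ odd and }w_i=u\\ \ul J(w_i,w_i')&\text{otherwise.}\end{cases}
\]
Here, with $w=w_b$ and $w'=w_b'$, we set $\ul L'=0$ if $w>u$, and otherwise
\[
\ul L'=\begin{cases}
\ul E(u)/2&n\equiv0\pmod4\\
\ul E(w)/(u/w)&n\equiv1\pmod4\\
\ul R(u,w')/2&n\equiv2\pmod4,\ w'<u\\
\ul R(u,v)/2&n\equiv2\pmod4,\ w'=u\\
\ul S(u)&n\equiv3\pmod4,\ w'<w=u\\
\ul R(w,w')/(u/w)&n\equiv3\pmod4\text{ otherwise.}
\end{cases}
\]
In the fourth line, $v$ is the largest power of two dividing $k/2-u$. This number is positive, since $k>u(n-3)$ by \eqref{weights}.
\end{defn}

\begin{thm}\label{dihedral}
Let $G$ be dihedral, and let $k\geq n\geq4$ with $k$ even. Then $\gr_k\mH^n(S^{W_{n,k}})\cong\ul M_{n,k}$. In particular,
\[
P^k_k(\Si nH_G\ulZ)\simeq\Si{W_{n,k}}H\ul M_{n,k}\qquad\text{for }k>n.
\]
\end{thm}

\begin{proof}
We apply Definition~\ref{T} to each summand in Proposition~\ref{cohomology}. Up to conjugacy, $|H|\nu(H)=k$ holds exactly at the groups $D_d$ with $d\leq u$, together with the $C_d$ for $d\leq u$ if $n$ is odd, or $C_{2u}$ if $n$ is even. A summand that vanishes at these groups has $T_k=T_{k+1}$. This disposes of $\ul J(w_i,w_i')$ for $w_i'\geq u$ and of $\ul L$ for $w_b>u$.

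Consider one of the remaining summands, and let $w\leq u$ be its first parameter. We use the following consequence of the structure maps.
\begin{itemize}
\item[($*$)] If $d>w$, an element at $D_{2d}$ that restricts to a multiple of $2y_d$ on both subgroups of type $d$ is a multiple of $2y_{2d}$.
\end{itemize}
In $\ul R$ and $\ul J$, this says that the two restrictions are jointly injective.

Suppose that $n$ is odd. Then $|H|\nu(H)\geq k$ for all $H$, so $T_k$ is the whole summand. The subfunctor $T_{k+1}$ consists of the elements that restrict to zero on all conjugates of $C_d$ and $D_d$ with $d\leq u$. In $\ul E(w)$, these are the multiples of $u/w$. By ($*$), the same is true in $\ul R$ and $\ul J$ when $w<u$. When $w=u$, all restrictions from index $2u$ to index $u$ vanish. The quotient is then $\ul S(u)$ if $x_u$ is present, and zero otherwise.

Suppose that $n$ is even. Then $\nu(D_d)$ is the integer nearest to $k/2d$, with halves rounded down. At $C_d$, the subfunctor $T_{k+1}$ is everything for $d\leq u$ and is generated by $2z_d$ for $d\geq2u$. At $D_d$ with $d\leq2u$, it is generated by transfers. In $\ul J$ it therefore vanishes at these groups, and hence everywhere by ($*$). In $\ul L$, it is generated at $D_d$ by $y_d$ for $d\leq u$ and by $2y_d$ for $d=2u$. By ($*$), the latter description holds for all $d\geq2u$.

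The subfunctor $T_k$ is everything at all $C_d$ and at $D_d$ for $d\leq u$. These values generate the summand, unless it is $\ul R(u,u)$. This gives the stated quotients in all other cases. For $\ul R(u,u)$, note that $u$ and $v$ are the two lowest terms in the binary expansion of $k/2$. So $k/2d$ is rounded down for $u<d\leq v$ and rounded up for $d=2v$. Hence $T_k$ is generated by $y_d$ at $D_d$ for $u<d\leq v$. It is everything at $D_{2v}$ and, by transfers, at all larger $D_d$. The quotient is $\ul R(u,v)/2$.

The statement about slices now follows from Proposition~\ref{recognize}.
\end{proof}

\subsection{The higher quaternionic slices}

\begin{thm}\label{quaternion}
Let $G$ be generalized quaternion with center $Z$. Let $k>n\geq4$ be a level in which, according to Theorem~\ref{B}, the slice $Y=P^k_k(\Si nH_G\ulZ)$ is nontrivial.
\begin{enumerate}
\item If $k\geq2n$, then $4$ divides $k$, and
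\[
Y\simeq\phi_Z^*\bigl(\Si{W_{n,k/2}}H_{G/Z}\ul M_{n,k/2}\bigr),
\]
where the representation and the Mackey functor are those of the dihedral group $G/Z$.
\item If $k<2n$, put $W=W_{n,k}$ and $j=n-1-\dim W^Z$, which is even and nonnegative. Then $Y\simeq\Si WH\gr_k\mpi$, where $\mpi(e)=0$ and, for $H\neq e$,
\[
\mpi(H)=\begin{cases}\rH^j(H;\Z_W)&j>0\\ \widehat{\rH}^0(H/Z;\Z_W)&j=0,\end{cases}
\]
with the usual restrictions and transfers.
\end{enumerate}
\end{thm}

Since the orientation character is $1$ or $\sigma$ and the cohomology of $G$ is $4$-periodic, at most six Mackey functors $\mpi$ occur in (2).

\begin{proof}
Theorem~\ref{B} shows that $k$ is even, and that $k\leq2n-6$ if $k\equiv2\pmod4$. For $k>2n$, apply Theorems~\ref{A} and~\ref{dihedral}. In the other cases we use Proposition~\ref{recognize}, computing $\mH^n(S^W)$ for $W=W_{n,k}$ from \eqref{qseq}.

If $k=2n$, then $n$ is even and $W^Z$ is the representation $W_{n,n}$ of $G/Z$, of dimension $n+1$. So \eqref{qseq} gives $\mH^n(S^W)\cong\phi_Z^*\mH^n(S^{W_{n,n}})$. Under this isomorphism, $T_{2n}$ and $T_{2n+1}$ correspond to $T_n$ and $T_{n+1}$. Now apply the first statement of Theorem~\ref{dihedral}.

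If $k<2n$, then $\dim W^Z\leq n-1$. For $j>0$, the first and fourth terms of \eqref{qseq} vanish. Suppose that $j=0$. We have $n\geq5$, since the pair $(n,k)=(4,6)$ is excluded. So $k/4\leq n-3$, and nontrivial subgroups of $G/Z$ fix subspaces of $W^Z$ of dimension at most $n-3$. By Proposition~\ref{duality}, the first term of \eqref{qseq} is $\rH_0(H/Z;\Z_W)$. Its map to $\rH^0(H;\Z_W)$ commutes with transfers and is an isomorphism for $H=Z$. It is therefore the norm of $H/Z$, whose cokernel is $\widehat{\rH}^0(H/Z;\Z_W)$.
\end{proof}

This completes the proof of Theorem~\ref{C}. We end by showing that it has no analogue for arbitrary finite groups. Wilson \cite{W} observed that a slice need not be an $RO(G)$-suspension of an Eilenberg-Mac~Lane spectrum. This already happens among the slices of $\Si nH\ulZ$.

\begin{eg}\label{counter}
Let $G=C_2^3$ and $Y=P^{20}_{20}(\Si{13}H_G\ulZ)$. By (S2) and Proposition~\ref{duality}, the restriction of $Y$ to any $K_4\leq G$ is $\Si{5\rho_{K_4}}H\mpi$ with $\mpi=\rH_7(-;\Z)$. The values of $\mpi$ at subgroups of orders $1$, $2$, and $4$ are $0$, $\F_2$, and $\F_2^5$. So at a subgroup $H$ of order $2$ or $4$, the proper transfers are not jointly surjective and the proper restrictions are not jointly injective. Hence both $\Phi^HY$ and $\Gamma^HY$ have nonzero homotopy in degree $20/|H|$.

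If $Y\simeq\Si WH\ul M$ with $W\in RO(G)$, it follows that $\dim W^H=20/|H|$ for all such $H$. Fix $Z\leq G$ of order two. Then $W^Z$ is a virtual representation of $G/Z\cong K_4$, and so
\[
\dim W^Z+2\dim W^G=\sum_{Z<H<G}\dim W^H.
\]
This reads $10+2\dim W^G=15$, which is impossible.
\end{eg}

\end{document}
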